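\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\def\m{\mathbb}
\def\tC{\widetilde C}
\def\dr{\delta^{\rm ram}}
\def\du{\delta^{\rm un}}

\begin{document}
\title{The optimal slope of canonical triple covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimal surfaces whose canonical map factors through a triple cover of a surface of general type with $p_g>0$. We prove that $K^2\leq\frac{69}{8}\chi+c$ for an absolute constant $c$, and for every $n$ we construct such a surface with $\chi=8n$ and $K^2=69n$. We also give a short proof that Rito's surface with $\chi=13$ and $K^2=9\chi$ has canonical map of degree $3$.
\end{abstract}

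\section{Introduction}

Consider a minimal surface $S$ of general type, with canonical map $\phi$ and canonical image $\Sigma$. When $\Sigma$ is a surface, $d$ denotes the degree of $\phi$.

\begin{theorem}[\cite{Be}]\label{be}
If $\dim\Sigma=2$, one of the following holds:
\begin{description}
\item{\rm (i)} $p_g(\Sigma)=0$;
\item{\rm (ii)} $\Sigma$ is the image of a birational canonical map, $p_g(\Sigma)=p_g(S)$ and $\deg\Sigma\geq 3p_g(S)-7$.
\end{description}
\end{theorem}

We call $S$ a {\it canonical triple cover} if there is a rational map $\pi:S\dashrightarrow Y$ of degree $3$ onto a surface of general type with $p_g(Y)=p_g(S)$. When $p_g(Y)>0$, this equality means that $\phi$ factors through $\pi$. The map $\pi$ need not be Galois, and the canonical map of $Y$ need not be birational.

Sporadic examples in case (ii) with $d=3$ are due to Pardini \cite{Pa}, Tan \cite{Ta1} and Bin \cite{Bi}. Ciliberto, Pardini and Tovena \cite{CPT} found an unbounded sequence with $d=6$ and $K^2=6p_g-12$; see the survey \cite{MP}. Rito \cite{Ri} showed that a canonical triple cover can reach the Bogomolov--Miyaoka--Yau bound $K^2=9\chi$, with $\chi=13$. We determine the best asymptotic bound.

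\begin{theorem}\label{main}
{\rm (a)} There is a constant $c$ such that every canonical triple cover satisfies
$$K_S^2\leq\frac{69}{8}\chi(\mathcal O_S)+c.$$
{\rm (b)} For every $n\geq1$ there is a canonical triple cover with $\chi=8n$, $K^2=69n$ and $d=6$.
\end{theorem}

Thus $69/8$ is the largest limit of $K^2/\chi$ along unbounded sequences of canonical triple covers. In particular only finitely many families lie on the line $K^2=9\chi$, or in the strip $K^2\geq9\chi-30$ which contains case (ii) with $d=3$. The proof gives no explicit value of $c$. The next result shows that $c\geq21/4$.

\begin{theorem}\label{fake}
Rito's surface with $\chi=13$ and $K^2=117$ is in case {\rm (ii)} with $d=3$. There is also such a surface with $\chi=14$ and $K^2=126$.
\end{theorem}

The first statement was conjectured in \cite{Ri}. Equations for the two surfaces $Y$ involved were later found by computer in \cite{BBF} and \cite{BF}; our proof does not use them.

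For Theorem \ref{main}(a) we find a pencil of bounded genus on $Y$. This is a case of a conjecture of Reid \cite{Re1}, and we adapt an argument of Petridis \cite{Pe} to prove it. The Prym variety of the triple cover of the fibres then has bounded height. Most types of cover are settled by slope inequalities. For the other five we study the fibres of the Prym map (cf.\ \cite{Fa}), using adjoint forms as in \cite{CP}, and apply the differential algebra of Buium and Hrushovski.

\bigskip\noindent{\bf Notation}

The ground field is $\m C$ and $\zeta=e^{2\pi i/3}$. We write $e(\cdot)$ for the topological Euler number, $q(Z)$ for the irregularity of a smooth projective model of $Z$, and $Z^\sigma$ for the fixed locus of $\sigma$. A fibration has connected fibres.

\section{Basics on triple covers of families of curves}

Let $B$ be a smooth projective curve and $C$ a smooth, geometrically connected curve of genus $g\geq2$ over $\m C(B)$. On a stable model over a cover of $B$, let $\lambda(C)$ be the degree of the Hodge bundle, $\kappa(C)$ the square of the relative dualizing sheaf and $\delta(C)$ the number of nodes. A node $xy=t^a$ counts $a$ times, and all such numbers are divided by the degree of the base change. Then $12\lambda=\kappa+\delta$. We use the following facts.

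\begin{description}
\item{(F1)} $\kappa\geq(4-4/g)\lambda$. The same holds for $K_{S/B}^2$ and $\chi_f=\deg f_*\omega_{S/B}$, for any relatively minimal fibration $f:S\to B$ \cite{Xi}. If $C$ is not hyperelliptic, then $\kappa\geq3\lambda$ for $g=3$ and $\kappa\geq\frac{24}7\lambda$ for $g=4$ \cite{Ko}.
\item{(F2)} For $g=2$, $10\lambda=\delta_0+2\delta_1$. For $C$ hyperelliptic of genus $3$, $28\lambda=3\xi_0+8\xi_1+8\delta_1$ \cite{CH}. Here $\delta_1$ counts separating nodes and $\delta_0=\xi_0+2\xi_1$ counts the others, $\xi_1$ being the number of conjugate pairs of nodes which disconnect the fibre.
\item{(F3)} On $\overline{\mathcal M}_3$ one has $\kappa-3\lambda=H+2\delta_1$, where $H$ is the hyperelliptic divisor. The stable curves outside $H$ and $\delta_1$ are canonically embedded as plane quartics \cite{HM}.
\item{(F4)} If $f:S\to B$ is relatively minimal with generic fibre $C$, then
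$0\leq K_{S/B}^2-\kappa\leq8(\chi_f-\lambda)$ \cite{Ta2}.
\end{description}

Let $\tC\to C$ be a triple cover, with $\tC$ geometrically connected, and let $P$ be its Prym variety. Put $\lambda=\lambda(C)$, $\kappa=\kappa(C)$ and $\lambda_P=\lambda(\tC)-\lambda\geq0$. The number $\lambda_P$ is the degree of the Hodge bundle of $P$ after semistable reduction, and is an isogeny invariant. The map given by $P$ from $B$ to the Satake compactification, embedded by modular forms, has degree a fixed multiple of $\lambda_P$.

Suppose that the cover is geometrically cyclic, with generator $\sigma$ and branch points $p_1,\ldots,p_r$. We say that it has {\it type} $(g,r)$; note that $r\neq1$. After a base change it extends to an admissible cover $\widetilde{\mathcal C}\to\mathcal C$ of the stable model of $(C,p_1,\ldots,p_r)$. Over a node $xy=t^a$ there is either one node $xy=t^{a/3}$ or three nodes $xy=t^a$. Let $\dr$ and $\du$ count the nodes of $\mathcal C$ of these two kinds. Let $\omega$ be the relative dualizing sheaf of $\mathcal C$ and $\psi=-\sum p_i^2$.

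The relative dualizing sheaf of $\widetilde{\mathcal C}$ is the pullback of the relatively ample class $\omega+\frac23\sum p_i$. So $\kappa(\tC)=3\omega^2+\frac83\psi$ and $\delta(\tC)=\frac13\dr+3\du$. Since $12\lambda=\omega^2+\dr+\du$, we get
\begin{equation}\label{e1}
\tfrac92\lambda_P=9\lambda+\psi-\dr=\omega^2+\psi-3\lambda+\du,
\end{equation}
\begin{equation}\label{e2}
\kappa(\tC)=9\lambda-3\du-\tfrac13\psi+\tfrac{27}2\lambda_P.
\end{equation}

Call the cover {\it dihedral} if $C$ is hyperelliptic and either $r=0$, or $r=2$ and $p_1,p_2$ are conjugate. The hyperelliptic involution then inverts the character defining the cover, so $\tC\to\m P^1$ is Galois with group $S_3$. The quotient of $\tC$ by a transposition is a triple cover $D\to\m P^1$ of genus $g-1+r/2$, and $P$ is isogenous to $J(D)^2$.

Call the cover {\it quartic} if it has type $(3,0)$ or $(2,2)$ and is not dihedral. In type $(2,2)$, gluing $p_1$ to $p_2$ turns $C$ into a nodal plane quartic.

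\begin{lemma}\label{sum}
Let $D$ be a curve of genus $2$. The sum map $D^3\to{\rm Pic}^3(D)$ is flat with connected fibres. Its general fibre is smooth of genus $7$, and the quotient of this fibre by the cyclic permutation is hyperelliptic of genus $3$.
\end{lemma}
\begin{pf}
The map is the composite of $D^3\to{\rm Sym}^3D$ and a $\m P^1$-bundle. A general class of degree $3$ is neither $K_D+x$ nor $3x$, so it gives a triple cover of $\m P^1$ with $8$ simple branch points. The fibre is the Galois closure of this cover, and its quotient is the double cover branched at the $8$ points. The remaining fibres are connected by Zariski's theorem.
\end{pf}

\section{Surfaces with $\chi=8n$ and $K^2=69n$}

We prove Theorem \ref{main}(b). A $3$-cycle is a commutator in $S_3$. Hence there is a map $h:D\to E_0$ of degree $3$, from a curve of genus $2$ to an elliptic curve, whose only ramification point $w$ has index $3$. Take $h(w)=0$ and set
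$$V=\{(x_1,x_2,x_3)\in D^3:\ h(x_1)+h(x_2)+h(x_3)=0\}.$$
(Smooth hypersurfaces of this shape were used for another purpose in \cite{DPS}.) Since $h$ does not factor through a nontrivial isogeny, the fibres of ${\rm Pic}^3(D)\to E_0$ are connected. So $V$ is the preimage of an elliptic curve $E\subset{\rm Pic}^3(D)$. By Lemma \ref{sum}, $V\to E$ is a fibration of genus $7$.

Let $K_i$ be the pullback of $K_D$ from the $i$-th factor. Then $K_V=K_1+K_2+K_3$, and $K_iK_j=12$ on $V$ for $i\neq j$. So $K_V^2=72$. A smooth fibre of $D^3\to E_0$ has $c_2=36$, hence $\chi(\mathcal O_V)=9$.

The only singular point of $V$ is $(w,w,w)$, with local equation $u_1^3+u_2^3+u_3^3=0$. Blowing it up gives a smooth surface $X$ with
$$K_X^2=72-3=69,\qquad\chi(\mathcal O_X)=9-1=8.$$
It contains no rational curve, so it is minimal of general type.

The cyclic permutation $\sigma$ acts freely on the exceptional cubic. Its fixed points on $X$ are the $24$ points $(x,x,x)$ with $3h(x)=0$ and $x\neq w$, where it has eigenvalues $\zeta,\bar\zeta$. So $X/\sigma$ has $24$ cusps, nef canonical class and $K^2=23$. The holomorphic Lefschetz formula gives $\chi(\mathcal O_{X/\sigma})=\frac13(8+8+8)=8$.

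Let $E'\to E$ be a cyclic \'etale cover of degree $3n$ and $\tau$ a deck transformation of order $3$. Put
$$X'=X\times_EE',\qquad S=X'/\langle\sigma\tau\rangle,\qquad Y=X'/\langle\sigma,\tau\rangle.$$
As $\sigma\tau$ acts freely, $S$ is minimal with $\chi=8n$ and $K^2=69n$. The surface $Y$ is \'etale of degree $n$ over $X/\sigma$, so it has $\chi=8n$ and $K^2=23n$.

The $\zeta$-eigenspace of $\sigma$ in $H^1(X',\m C)$ injects into that of a general fibre, which has dimension $4$. Therefore it equals the $4$-dimensional space coming from $D^3$, on which $\tau$ acts trivially. The same holds for $\bar\zeta$. So every $\sigma\tau$-invariant class is $\sigma$-invariant. This gives $q(S)=q(Y)$, and hence $p_g(S)=p_g(Y)\geq8n$.

To find $d$, resolve the cusps of $Y$ and let $F$ be a fibre of $Y\to E'/\tau$, so that $K_YF=4$. Suppose that $|K_Y|$ is composed with a pencil of irreducible curves $G$. Then $K_YG\leq23n/(8n-1)<4$. The index theorem gives $G^2=0$, so $K_YG=2$. It then gives $(F+G)^2\leq36/23$, so $FG=0$ and the two pencils coincide, which is absurd.

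A transposition of coordinates induces an involution of $Y$ with ruled quotient. So the canonical map of $Y$ has even degree, and this degree is at most $23n/(8n-2)<4$. Hence $d=6$.\hfill$\Box$

\section{The fibres of the Prym map}

Call a cyclic cover {\it special} if it is quartic, or dihedral of type $(2,2)$, $(3,2)$ or $(4,0)$. Fix one of these five kinds. Let $M$ be the coarse moduli space of such pairs $(\tC,\sigma)$ together with a basis of $P[3]$. The Prym map sends $M$ to a moduli space of polarized abelian varieties. Recall that an automorphism of finite order of $P$ is determined by its action on $P[3]$.

\begin{lemma}\label{rigid}
Let $C_0$ be a plane quartic with at most nodes and $\tC_0\to C_0$ a connected admissible $\m Z_3$-cover ramified exactly at the nodes. An automorphism $\gamma$ of $\tC_0$ which commutes with $\sigma$ and acts trivially on $H^1(\tC_0)/H^1(C_0)$ is the identity.
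\end{lemma}
\begin{pf}
The components of the two curves correspond bijectively. So $H^*(\tC_0)/H^*(C_0)$ lies in degree $1$ and has dimension $8$. The Lefschetz formula gives $e(\tC_0^\gamma)-e(C_0^\gamma)=-8$.

Suppose that $\gamma$ is nontrivial on $C_0$. It is a projectivity, so $C_0^\gamma$ consists of at most $5$ points, or of a line and at most one point. The preimage of a line is an elliptic curve. Thus $e(\tC_0^\gamma)\geq0$ and $e(C_0^\gamma)\leq5$, a contradiction.

So $\gamma$ is trivial on $C_0$, and $e(\tC_0\setminus\tC_0^\gamma)=0$. This set is a union of components of the smooth locus of $\tC_0$, each of negative Euler number. Hence it is empty.
\end{pf}

\begin{proposition}\label{prym}
Let $Z\subset M$ be an irreducible subvariety of positive dimension in a fibre of the Prym map. Then $q(Z)>\dim Z$.
\end{proposition}
\begin{pf}
In the dihedral cases the three transpositions act differently on $P[3]$, so we can select one along $Z$. Then $J(D)\subset P$ inherits a level structure. As $J(D)^2$ stays in one isogeny class, $D$ with its level structure is constant. The pencil defining $D\to\m P^1$ is $|3x|$ if $g(D)=2$ and $|K_D-x|$ if $g(D)=3$, and it determines $\tC$. So $x$ defines a generically finite map $Z\dashrightarrow D$, and $Z$ is a curve of genus at least $2$.

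In the quartic cases $M$ is a fine moduli space by Lemma \ref{rigid}, and the family of Prym varieties over $Z$ is constant. Pull back the $1$-forms of $P$ by $x\mapsto x-\sigma x$. This gives closed holomorphic forms $\alpha_1,\alpha_2$ with eigenvalue $\zeta$ and $\beta_1,\beta_2$ with eigenvalue $\bar\zeta$ on any smooth model of the family of curves $\tC$. On each smooth fibre they are bases of the two eigenspaces.

\medskip\noindent{\it Step 1: the case $\dim Z=1$.}
Suppose that an elliptic curve $E$ dominates $Z$, and pull back the family to $\m C(E)$. In type $(2,2)$ glue the two branch points, and likewise the two ramification points. Since $\lambda_P=0$, (\ref{e1}) and (F3) give $H+2\delta_1+\du=0$. All three terms are nonnegative, so every stable limit is as in Lemma \ref{rigid}. As $P$ is constant, that lemma shows that inertia acts trivially on each limit. So the stable model exists over $E$ itself.

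Let $f:X\to E$ be the minimal resolution of the unglued family $\widetilde{\mathcal C}$. It is not isotrivial, so $X$ is minimal of general type. In each fibre the complement of the fixed locus has Euler number $-12$. Therefore
\begin{equation}\label{e3}
e(X)=e(X^\sigma).
\end{equation}
Write $H^i_\zeta$ for the $\zeta$-eigenspace of $H^i(X,\m C)$. The space $H^1_\zeta$ injects into the cohomology of a fibre, so it has basis $\alpha_1,\alpha_2,\bar\beta_1,\bar\beta_2$. By (\ref{e3}) and the Lefschetz formula, $\dim H^2_\zeta=8$. The product $H^1(E)\otimes H^1_\zeta\to H^2_\zeta$ is injective, because its source pairs perfectly with $H^1(E)\otimes H^1_{\bar\zeta}$. Hence it is bijective.

Let $dz$ be a nonzero $1$-form on $E$. Choose nonzero $\alpha\in\langle\alpha_1,\alpha_2\rangle$ and $\beta\in\langle\beta_1,\beta_2\rangle$ with
$$\int_X\alpha\wedge\bar\beta_1\wedge\bar\beta_2\wedge dz=0,\qquad\int_X\alpha_1\wedge\alpha_2\wedge\bar\beta\wedge d\bar z=0.$$
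The $(1,1)$-class $\alpha\wedge\bar\beta\in H^2_{\bar\zeta}$ is then orthogonal to $H^2_\zeta$, so it vanishes. Thus $\int\alpha\wedge\beta\wedge\bar\alpha\wedge\bar\beta=0$, that is, $\alpha\wedge\beta=0$. By the Castelnuovo--de Franchis theorem, $\alpha$ and $\beta$ come from a fibration $h:X\to D$ with $g(D)\geq2$. It is equivariant for a nontrivial action of $\sigma$ on $D$.

Let $G$ be a general fibre of $h$ and $G_y$ the reduced fibre over $y$. Since $b_1(G_y)\leq2g(G)$, we have $\epsilon_y:=e(G_y)-e(G)\geq b_2(G_y)-1\geq0$. For $y\in D^\sigma$ the curve $G_y/\sigma$ dominates $E$, so $b_1(G_y/\sigma)\geq2$ and $e(G_y/\sigma)\leq b_2(G_y)-1\leq\epsilon_y$. Hence
$$e(G_y^\sigma)=\tfrac32e(G_y/\sigma)-\tfrac12e(G_y)\leq\epsilon_y+g(G)-1.$$
By Hurwitz, $D^\sigma$ has at most $g(D)+2$ points. Now (\ref{e3}) gives
$$4(g(D)-1)(g(G)-1)+\sum_{y\in D}\epsilon_y\leq(g(D)+2)(g(G)-1)+\sum_{y\in D^\sigma}\epsilon_y.$$
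So equality holds throughout. Thus $g(D)=2$, $D^\sigma$ has $4$ points, and $\epsilon_y=0$ for $y\notin D^\sigma$. For $y\in D^\sigma$ we have $b_1(G_y/\sigma)=2$ and $e(G_y/\sigma)=\epsilon_y$.

In type $(2,2)$, some point of $D^\sigma$ has no fixed preimage on $\tC$, so $3$ divides the degree of $\tC\to D$. The ramification index at each of the two fixed points of $\tC$ is prime to $3$, so these points have the same image $y$. Then $G_y$ contains both fixed sections of $f$, and $b_1(G_y/\sigma)\geq4$. This is a contradiction.

In type $(3,0)$, (\ref{e2}) gives $K_X^2=9\chi(\mathcal O_X)$, so $X$ is a ball quotient. Every smooth curve $T\subset X$ therefore has $K_XT\leq3(g(T)-1)$ \cite{BHH}. A line or a conic in a quartic fibre would lift to a curve with $(g(T),K_XT)=(1,3)$ or $(2,6)$. So all fibres of $f$ are irreducible, and every component of $G_y$ dominates $E$. This gives $\epsilon_y=e(G_y/\sigma)\leq0$ for $y\in D^\sigma$, so $h$ is smooth. But a smooth fibration of this kind has $K^2<9\chi$ \cite{Li}, a contradiction.

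\medskip\noindent{\it Step 2: $\alpha_1\wedge\alpha_2$ does not vanish identically over any disc in $Z$.}
Otherwise $x=\alpha_2/\alpha_1$ is a meromorphic function on the family over the disc. As the forms are closed, $\alpha_1=y\,dx$ with $dx\wedge dy=0$. So the algebraic relation between $x$ and $y$ on one general fibre holds on all. The general fibres thus map equivariantly, with some degree $m$, onto a fixed smooth curve $D$. This curve has two independent $\zeta$-eigenforms, $y\,dx$ and $xy\,dx$.

Let $a=g(D/\sigma)$ and $b=\#D^\sigma$. The Chevalley--Weil formula gives $2\leq a-1+\frac23b$, so $2g(D)-2\geq3a+3$. If $a=0$, then $b\geq5$, so $3\mid m$ as in Step 1. In all cases either $m=1$ or $m(2g(D)-2)\geq12\geq2g(\tC)-2$. So $\tC\to D$ is \'etale and $\tC$ does not vary, a contradiction.

\medskip\noindent{\it Step 3: the case $\dim Z\geq2$.}
Replace $Z$ and the family $\mathcal X\to Z$ by smooth projective equivariant models. The form $\alpha_1\wedge\alpha_2$ has eigenvalue $\bar\zeta$, whereas $2$-forms from $Z$ are invariant. So over an open subset of $Z$
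$$\alpha_1\wedge\alpha_2=\beta_1\wedge\theta_1+\beta_2\wedge\theta_2,$$
with $1$-forms $\theta_i$ from the base. The $\theta_i$ are constant linear combinations of the direct images of $\alpha_1\wedge\alpha_2\wedge\bar\beta_j$. These are closed $(1,0)$-currents, so the $\theta_i$ are holomorphic on $Z$. They span the general cotangent space, since an integral curve of their common kernel would contradict Step 2. Hence $\dim Z=2$. The same argument applies to $\beta_1\wedge\beta_2$.

Suppose that $q(Z)=2$. For pairs of $1$-forms put $[a,b]=a_1\wedge b_2+b_1\wedge a_2$. Changing the bases $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$, we make $[\alpha,\alpha]$ and $[\beta,\beta]$ nonzero multiples of $[\beta,\theta]$ and $[\alpha,\theta]$. After rescaling,
$$[\alpha,\alpha]=2[\beta,\theta],\qquad[\beta,\beta]=2[\alpha,\theta].$$
Put $\eta_j=\zeta^j\alpha+\zeta^{2j}\beta-\theta$ for $j=0,1,2$. Then $[\eta_j,\eta_j]=[\theta,\theta]+2[\alpha,\beta]$ is independent of $j$. If it were nonzero, the six entries of the $\eta_j$ would span only a plane in the general cotangent space of $\mathcal X$. They span the whole space, so it is zero.

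Therefore $\eta_0$ comes from a fibration $h:\mathcal X\to D$ with $g(D)\geq2$, and $(h,h\sigma,h\sigma^2):\mathcal X\to D^3$ is dominant. The Jacobian of $\tC$ varies, so $3g(D)\leq q(\mathcal X)\leq2+6$ and $g(D)=2$. Since $\sum\eta_j=-3\theta$ vanishes on $\tC$, a general $\tC$ maps equivariantly onto a general fibre of the sum map. By Lemma \ref{sum} this map is an isomorphism, and $C$ is hyperelliptic of genus $3$. This is a contradiction, so $q(Z)\geq3$.
\end{pf}

\section{A bound for heights}

We need two results on differential fields of characteristic $0$, due to Manin, Buium and Hrushovski \cite{Bu,Hr,Pi}.

\begin{description}
\item{(D1)} An abelian variety $A$ over a differential field $k$ has a homomorphism $\mu:A\to\m G_a^m$ with finite-dimensional kernel, given on each affine open set by differential polynomials over $k$. If $A$ is defined over the constants, the logarithmic derivative $A\to{\rm Lie}\,A$ is such a map, and its kernel is the group of constant points.
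\item{(D2)} Over a differentially closed field, let $W\subset A$ be an irreducible subvariety with trivial stabilizer such that $W-W$ generates $A$. Suppose that a coset of a finite-dimensional differential algebraic subgroup meets $W$ in a Zariski dense set. Then $A$ descends to the constants, and $W$ is a translate of a subvariety defined over the constants.
\end{description}

\begin{proposition}\label{height}
Let $u:M\to M'$ be a morphism of quasi-projective varieties with fixed embeddings. Assume that $q(Z)>\dim Z$ for every irreducible subvariety $Z$ of positive dimension in a fibre. Let $s_n:B_n\dashrightarrow M$ be rational maps from smooth projective curves. If $g(B_n)$ and $\deg(u\circ s_n)$ are bounded, so is $\deg s_n$.
\end{proposition}
\begin{pf}
Suppose that $\deg s_n\to\infty$. Choose nonconstant functions $t_n$ on $B_n$ of bounded degree. Let $\Omega$ be the ultraproduct of the algebraic closures of the fields $\m C(B_n)$ along a nonprincipal ultrafilter. Statements about sequences are meant along this ultrafilter. The derivations $d/dt_n$ give a derivation of $\Omega$, whose field of constants $k_0$ is the ultrapower of $\m C$. Let $k$ be the algebraic closure of $k_0(t)$ in $\Omega$, where $t=(t_n)$.

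A sequence $x_n\in\m C(B_n)$ lies in $k$ if and only if $\deg x_n$ is bounded. We may adjoin finitely many elements of $k$ to the fields $\m C(B_n)$. Indeed the new fields have bounded degree over the old ones, and they have bounded genus, being generated by boundedly many functions of bounded degree.

The point $s=(s_n)\in M(\Omega)$ is not defined over $k$, but $u(s)$ is. So the Zariski closure $Z$ of $s$ over $k$ has positive dimension and lies in a fibre. The field $k$ is algebraically closed with the cardinality of $\m C$, hence isomorphic to $\m C$ over a countable field of definition of $u$. Therefore $q(Z)>\dim Z$, and the Albanese image of $Z$ is not a translate of an abelian subvariety.

Divide by the stabilizer of this image. We obtain, over $k$, a subvariety $W\subset A$ of positive dimension, with trivial stabilizer, such that $W-W$ generates $A$. The image $w$ of $s$ is a generic point of $W$ over $k$.

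We {\bf claim} that $\mu(w)\in k^m$ for every $\mu$ as in (D1). Embed $A$ in a projective space and write $\mu$ by differential polynomials on each standard chart. Adjoin their coefficients, and those of the map $Z\dashrightarrow A$, to the fields $\m C(B_n)$. At a point of $B_n$, use a chart in which $w_n$ is regular. The derivation $d/dt_n$ preserves regularity away from the zeros of $dt_n$. At a zero of order $a$ it raises the order of a pole by at most $2a$. So the polar divisor of $\mu(w)_n$ is at most a fixed multiple of the sum of the zero divisor of $dt_n$ and the polar divisors of the coefficients. Its degree is bounded, which proves the claim.

Pass to a differential closure of $\Omega$; its field of constants is still $k_0$. The set $\{x\in W:\mu(x)=\mu(w)\}$ is defined over $k$ and contains $w$, so it is Zariski dense in $W$. By (D2), $A$ descends to $k_0$ and $W=W_0+z$, with $W_0$ defined over $k_0$. As $k$ is algebraically closed, the descent isomorphism and the point $z$ can be taken over $k$.

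By the claim, the logarithmic derivative $v$ of $w-z$ is defined over $k$. This invariant vector field is tangent to $W_0$ at the generic point $w-z$, hence everywhere. The stabilizer is trivial, so $v=0$. Then $w-z$ is constant and $w\in A(k)$, contradicting $\dim W>0$.
\end{pf}

\section{A pencil on surfaces with $K^2\leq3\chi$}

\begin{proposition}\label{pencil}
Let $Y$ be minimal of general type with $K^2\leq3\chi$. If $p=p_g(Y)$ is large, then $Y$ has a fibration whose genus is bounded by an absolute constant.
\end{proposition}
\begin{pf}
It suffices to find a covering family of irreducible curves $F$ with $KF$ bounded, for then $F^2=0$ by the index theorem. Suppose that the curves of an algebraic family impose at most $a$ conditions each on a subspace of $H^0(K)$ of dimension $w>a$. Then any $\lfloor(w-1)/a\rfloor$ of them lie in a canonical divisor, so
\begin{equation}\label{e4}
KF\leq K^2/\lfloor(w-1)/a\rfloor.
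\end{equation}
This settles the case where $|K|$ is composed with a pencil. Let $\Sigma$ now be the canonical image of $Y$, a surface.

If the canonical map is not birational, then $\deg\Sigma\leq\frac32(p+1)$. Let $L$ be a general hyperplane section on a resolution $\Sigma_1$. By Clifford's theorem $\mathcal O_L(L)$ is nonspecial, so $-K_{\Sigma_1}L\geq2p-2-L^2\geq(p-7)/2$. By \cite{MM}, $\Sigma$ is covered by rational curves of degree at most $4L^2/(-K_{\Sigma_1}L)<13$. Apply (\ref{e4}) with $w=p$ and $a=13$.

Assume from now on that the canonical map is birational. Put $N=p-3$ and $k=1200$. By Theorem \ref{be}, $\deg\Sigma\geq3N+2$, and so $q(Y)\leq3$. Let $\Gamma\subset\m P^N$ be a general linear section of $\Sigma$ of codimension $2$. Its monodromy is the full symmetric group, and its points are in linearly general position.

Choose distinct $x_1,\ldots,x_N\in\Gamma$. Let $W_i$ and $W_i'$ be the spaces of linear forms on $\m P^N$ and $\m P^{N+2}$ which vanish at $x_{i+1},\ldots,x_N$. They have dimensions $i+1$ and $i+3$. Let $h_i$ and $h_i'$ be the ranks of the restrictions of ${\rm Sym}^2W_i$ to $\Gamma$ and of ${\rm Sym}^2W'_i$ to $\Sigma$. Then
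$$h_N'\leq K^2+\chi\leq4N+16,\qquad2N+1\leq h_N\leq h'_N-p-(p-1)\leq2N+11.$$

\medskip\noindent{\it Step 1: $h_k\leq2k+21$.}
View $W=W_k$ and $W_N$ as spaces of functions on $\Gamma'=\Gamma\setminus\{x_{k+1},\ldots,x_N\}$. Products of spaces denote linear spans. We have $\dim W_NW\leq h_N-(N-k)$. Choose $0\neq U\subset W_N$ minimizing $\rho=\dim UW/\dim U$. Then $1\leq\rho\leq1+(k+10)/(N+1)$.

Let $c_0,\ldots,c_k$ be a basis of $W$ without zeros on $\Gamma'$. Put $U_{-1}=0$, $U_i=U_{i-1}+c_iU$ and $T_i=\{u\in U:c_iu\in U_{i-1}\}$. Then $\dim U_i/U_{i-1}=\dim U/T_i$. By the minimality of $\rho$,
$$\dim U_iW/U_{i-1}W\leq\dim UW-\dim T_iW\leq\rho\dim U/T_i.$$
Summing over $i$ gives $\dim UW^2\leq\rho\dim UW=\rho^2\dim U$.

Choose $\dim U-1$ points of $\Gamma'$ imposing independent conditions on $U$, hence on $UW^2$. Take $0\neq u\in U$ vanishing at them. Any $h_k$ points of $\Gamma'$ impose independent conditions on $W^2$, by monodromy. As $u$ is nonzero at more than $N\geq h_k$ points, $\dim uW^2=h_k$. So $\dim UW^2\geq\dim U-1+h_k$, and
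$$h_k-1\leq(\rho^2-1)(N+1)\leq2(k+10)+(k+10)^2/(N+1).$$
The last term is less than $1$ for large $N$.

\medskip\noindent{\it Step 2: $h_k'\leq4k+36$.}
Let $I_i$ and $I'_i$ be the kernels of the two restriction maps. Then $I_{i-1}$ consists of the quadrics of $I_i$ which are singular at $x_i$, and similarly for $I'_{i-1}$. Since $\m P^N$ is transverse to $\Sigma$ at $x_i$, the map $I_i'/I'_{i-1}\to I_i/I_{i-1}$ is injective. Hence $h_i'-h'_{i-1}\geq h_i-h_{i-1}+2$, and
$$h'_k\leq h_k+h'_N-h_N-2(N-k)\leq4k+36.$$

\medskip\noindent{\it Step 3: the pencil.}
Let $\Sigma'\subset\m P^{k+2}$ be the image of $\Sigma$ under $W'_k$. The image of $\m P^N$ is a general subspace of codimension $2$, and $\Gamma'$ injects into it. So $\Sigma'$ is a surface of degree at least $2N>2^{k+2}$. By B\'ezout's theorem it is not a component of the intersection of the quadrics containing it. Thus there is an irreducible $\Theta\supsetneq\Sigma'$ which imposes only $h'_k$ conditions on quadrics.

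Successive hyperplane sections give $h_k'\geq5k+5$ if $\dim\Theta\geq4$, and $h'_k\geq3k+6+\min(\deg\Theta,2k-1)$ if $\dim\Theta=3$. So $\Theta$ is a threefold of degree at most $k+30$.

A nondegenerate surface of degree less than $\frac43(n-2)$ in $\m P^n$, $n\geq10$, is ruled by lines \cite{Re2}. This applies to the general hyperplane section of $\Theta$, so $\Theta$ contains a family of lines of dimension at least $3$. Such a threefold is a linear space, a quadric or a one-parameter union of planes \cite{Se}. Only the last is possible here, so $\Sigma'$ is covered by plane curves. By (\ref{e4}), $Y$ has a covering family with $KF\leq K^2/400$.

As $q(Y)\leq3$, two distinct sums of four of these curves are linearly equivalent. They give a fibration, of some genus $g$, on a blow-up of $Y$. The image $G$ of a fibre has $G^2\leq KG\leq K^2/100$, so $g-1\leq K^2/100$. If $g\geq5$, then (F1) gives $K^2\geq\frac{16}5\chi-\frac{24}5(g-1)$, whence $K^2>3\chi$. So $g\leq4$ and $KG\leq6$.
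\end{pf}

\section{The inequality $K^2\leq\frac{69}8\chi+c$}

We write $O(1)$ for a quantity which is bounded on the class of objects under consideration.

\begin{proposition}\label{modular}
Consider triple covers $\tC\to C$ over $\m C(B)$ as in Section 2, not necessarily cyclic. Assume that $g(\tC)$, $g(B)$, $\lambda_P$ and the number of points of bad reduction of $P$ are $O(1)$. Then $\kappa(\tC)\leq\frac{69}8\lambda(\tC)+O(1)$.
\end{proposition}
\begin{pf}
The result is clear whenever $\lambda=O(1)$, since $\kappa(\tC)\leq12\lambda(\tC)$. In the first four cases below the cover is geometrically cyclic.

\medskip\noindent{\it Special covers.}
The points of $P[3]$, and hence $\sigma$, are defined over a cover $B'\to B$ of bounded degree with $O(1)$ branch points. By Propositions \ref{prym} and \ref{height}, the map $B'\dashrightarrow M$ has bounded degree. So does its composite with the morphism given by $J(C)$. Hence $\lambda=O(1)$.

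\medskip\noindent{\it Non-special covers with $g\geq3$, not of type $(3,0)$.}
Let $\omega_0$ be the relative canonical class of the relatively minimal semistable model of $C$. Put $a_i=\omega_0p_i\geq0$ and $a=\sum a_i$. The minimal resolution of $\mathcal C$ is obtained from this model by blowing up points which lie on at least two sections. So $\psi\geq a$ and $\omega^2+\psi\geq\kappa+a$. The divisor $r\omega_0-(2g-2)\sum p_i$ has degree $0$ on the fibres, so its square is at most $0$. With (\ref{e1}) this gives, for all $g\geq2$,
\begin{equation}\label{e5}
\kappa+a\leq3\lambda+O(1),\qquad a\geq\frac{r^2\kappa}{4(g-1)(g-1+r)}.
\end{equation}
By (F1), these force $\lambda=O(1)$ in the following cases: $g\geq5$; $g=4$ with $r>0$ or $C$ not hyperelliptic; $g=3$ with $r\geq3$; type $(3,2)$ with $C$ not hyperelliptic.

There remains type $(3,2)$ with $C$ hyperelliptic and $p_1,p_2$ not conjugate. Filter the Hodge bundle by the order of vanishing along $p_1$. The first two orders are $0$ and $1$, or $0$ and $2$, and the last subbundle does not vanish along $p_2$. So the graded pieces have degrees at most $a_1$, $3a_1$ and $a_2$. By symmetry $a\geq\frac25\lambda$. As $\frac83+\frac25>3$, again $\lambda=O(1)$.

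\medskip\noindent{\it Dihedral covers of type $(3,0)$.}
Let $\xi$ be the part of $\xi_1$ given by ramified nodes. Such a pair lies over a node of the rational quotient curve which has four branch points on each side and a $3$-cycle as monodromy. Over this node the genus $2$ curve $D$ has a single node, with genus $1$ on each side. By (F2), $\xi\leq3\delta_1(D)\leq15\lambda(D)=\frac{15}2\lambda_P=O(1)$.

Separating nodes of $\mathcal C$ are unramified, because the cover is abelian and $r=0$. So (F2) and (\ref{e1}) give
$$28\lambda\leq3\dr+2\xi+8\du=27\lambda+8\du+O(1).$$
Now (\ref{e2}) yields $\kappa(\tC)\leq(9-\frac38)\lambda+O(1)$, as required.

\medskip\noindent{\it Non-special covers with $g=2$.}
If $r=0$, separating nodes are again unramified, so $10\lambda\leq\dr+2\du=9\lambda+2\du+O(1)$. If $r\geq3$, then (\ref{e5}) gives $\psi\geq\frac9{16}\kappa\geq\frac98\lambda$. In both cases (\ref{e2}) gives the result.

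\medskip\noindent{\it Covers with monodromy $S_3$.}
Let $\widehat C$ be the Galois closure and $C'=\widehat C/\m Z_3$, so that $g(C')\geq3$. The Prym variety of $\widehat C\to C'$ is isogenous to $P^2$, so the cases above apply to this cover. They give $\lambda\leq\lambda(C')=O(1)$, unless it is dihedral of type $(3,0)$. In that case $g=2$ and $\widehat C\to C$ is \'etale. Then $\kappa(C')=2\kappa$ and $\delta(C')\leq2\delta(C)$, so $\lambda(C')\leq2\lambda$. Therefore
$$\kappa(\tC)=\tfrac12\kappa(\widehat C)\leq\tfrac{69}{16}\lambda(C')+O(1)\leq\tfrac{69}8\lambda+O(1).$$
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}(a):}
We may assume that $Y$ is minimal and that $p=p_g(S)$ is large. We have $3K_Y^2\leq K_S^2\leq9\chi(\mathcal O_S)\leq9\chi(\mathcal O_Y)$. By Proposition \ref{pencil} there is a fibration $f_0:Y\to B$ of genus $g=O(1)$. Any $\lfloor(p-1)/g\rfloor$ general fibres lie in a canonical divisor, so the transform of a fibre on $S$ has bounded canonical degree. By the index theorem these transforms have no base point. We get a morphism $f:S\to B$ with fibres of bounded genus.

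Suppose that the general fibre is disconnected. Then $f$ factors through a fibration $f':S\to B'$ of genus $g$, with $B'\to B$ of degree $3$. The bundle $\mathcal F=f'_*\omega_S$ contains the pullback of $f_{0*}\omega_Y$, so $\deg\mathcal F\geq3(p-2g)$. Fujita's semipositivity gives $\deg\mathcal F\geq2g(g(B')-1)$. By Riemann--Roch, $p\geq\frac12\deg\mathcal F\geq\frac32(p-2g)$, which is false for large $p$.

So the generic fibres form a triple cover $\tC\to C$ as in Section 2. The trace gives $f_*\omega_{S/B}=f_{0*}\omega_{Y/B}\oplus\mathcal P$, where $\mathcal P$ is nef of positive rank. Since $h^0(\mathcal P\otimes\omega_B)=0$, Riemann--Roch gives $g(B)\leq1$ and $\deg\mathcal P=O(1)$.

Take a Galois cover $v:B_1\to B$ of bounded degree over which both curves have stable reduction. Let $\mathcal P_1$ be the Hodge bundle of $P$ on $B_1$. Then $\mathcal P\otimes\omega_B$ is the invariant part of $v_*(\mathcal P_1\otimes\omega_{B_1})$. Using local eigenvectors for the inertia groups, we see that $\mathcal P_1\subset v^*\mathcal P$, with equality exactly where inertia acts trivially on the fibre of $\mathcal P_1$. Hence $\lambda_P=O(1)$, and inertia acts trivially outside $O(1)$ points.

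The map to the Satake compactification has bounded degree, so it meets the boundary in $O(1)$ points. At all remaining points the monodromy of $H^1(P)$ is trivial, and $P$ has good reduction. Now (F4) and Proposition \ref{modular} give
$$K^2_{S/B}\leq\kappa(\tC)+8\bigl(\chi_f-\lambda(\tC)\bigr)\leq8\chi_f+\tfrac58\lambda(\tC)+O(1)\leq\tfrac{69}8\chi_f+O(1).$$
Finally, $K_S^2-K^2_{S/B}$ and $\chi(\mathcal O_S)-\chi_f$ are $O(1)$.\hfill$\Box$

\section{Two surfaces with $K^2=9\chi$}

We prove Theorem \ref{fake}. For $n=13$ and $n=14$ there is a fake projective plane $F$ with an automorphism $j$ of order $3$ such that $F/j$ has fundamental group $\m Z_n$ (\cite{CS}; see also \cite{Ri,BF}). The quotient has three cusps, $\chi=1$ and an ample canonical class with $K^2=3$. Let $Y$ be its universal cover and $S=F\times_{F/j}Y$. Both surfaces have $\chi=n$, and $K_S^2=3K_Y^2=9n$. For $n=13$, $S$ is Rito's surface.

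If $\alpha\neq0$ were a holomorphic $1$-form on $S$ and an eigenvector of $\m Z_n$, then $i\alpha\wedge\bar\alpha$ would give a nonzero class of square $0$ on $F$. This is impossible, since $b_2(F)=1$. So $q(S)=0$ and $p_g(S)=p_g(Y)=n-1$. It remains to show that the canonical map of $Y$ is birational.

The group $\m Z_n$ acts freely on any equivariant resolution of $Y$. So intersection numbers of invariant divisors are multiples of $n$. Every invariant linear system has an invariant member. If $|K_Y|$ were composed with a pencil $|G|$, we would have $0<K_YG\leq3n/(n-2)<n$, which is impossible.

So the canonical map of $Y$ has some degree $m$ onto a surface $\Sigma$. The number $m\deg\Sigma$ is a multiple of $n$. It is at most $3n$, with equality only if $|K_Y|$ is free. As $\deg\Sigma\geq n-3$, we have $m\leq3$.

Suppose that $m>1$. Then $p_g(\Sigma)=0$ by Theorem \ref{be}, and $q(\Sigma)=0$. If $m=3$, then $|K_Y|$ is free and $Y\to\Sigma$ is finite. If $m=2$, the associated involution is biregular on the canonical model $Y$. In both cases there is a finite equivariant map $Y\to W$ of degree $m$, with $W$ birational to $\Sigma$.

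An equivariant resolution of $W$ has $\chi=1$, so an element of $\m Z_n$ of order $13$ or $7$ fixes a point of $W$. The fibre over this point has at most $3$ points, so they are fixed too. This contradicts the freeness of the action. Hence $m=1$ and $d=3$.\hfill$\Box$

\end{document}
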